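\documentclass[12pt]{amsart}
\usepackage{amssymb, enumitem}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \ve{\varepsilon}
\newcommand \n{\mathfrak{n}}
\newcommand \z{\mathfrak{z}}
\newcommand \so{\mathfrak{so}}
\newcommand \su{\mathfrak{su}}
\newcommand \Or{\mathrm{O}}
\newcommand \GL{\mathrm{GL}}
\newcommand \Cl{\mathrm{Cl}}
\newcommand \sign{\operatorname{sign}}
\newcommand \dv{\operatorname{div}}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Non-singular nilmanifolds up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-singular $2$-step nilpotent Lie algebras have been classified only when the center has dimension at most two. We classify all of them up to stable deformation, that is, deformation after a central product with an algebra of Clifford type. Apart from the dimensions, the only invariant is an integer, the degree, which is present when the dimension of the center is $3$ modulo $4$. For algebras of dimension $4k+3$ with $3$-dimensional center, the degree takes exactly the values which have the parity of $k$ and absolute value at most $2k^2-3k+2$. For algebras of Clifford type it is at most $k$. Thus most deformation classes contain no algebra of Clifford type.
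\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A real $2$-step nilpotent Lie algebra $\n$ with center $\z$ is called \emph{non-singular} if $[X,\n]=\z$ for all $X \notin \z$. These are the Lie algebras of M\'etivier groups and the symbols of fat distributions. The model examples are Kaplan's H-type algebras \cite{Ka}, which are built from Clifford modules and which we call algebras of \emph{Clifford type}. Every non-singular algebra has the same dimensions as one of these \cite{ALP}.

A classification up to isomorphism is known only for $\dim \z \le 2$ \cite{LT, LO}. It is regarded as hopeless already for $\dim \z=3$ and $\dim \n=11$, where every positive ternary quartic occurs as an invariant, see \cite[Section~1]{LO}. Nikolayevsky and Ziller \cite{NZ} classified the non-singular nilmanifolds which are weakly symmetric, and observed that all of them arise from ones of Clifford type by deforming the structure constants. It is natural to ask whether this holds for every non-singular algebra and, if not, what the deformation classes are. Our goal is to answer the first question, and to answer the second one after stabilization.

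\smallskip

To state the results, we describe the algebras by matrices. A \emph{pencil} of type $(m,n)$ is a linear map $J\colon \br^m \to \so(n)$. It defines a Lie algebra $\br^n \oplus \br^m$ by
\begin{equation*}
\langle [X,Y],z\rangle=\langle J(z)X,Y\rangle, \qquad X,Y \in \br^n, \ z \in \br^m,
\end{equation*}
with $\br^m$ central. Non-singular algebras correspond to \emph{non-singular pencils}, those for which $J(z)$ is invertible for all $z \ne 0$. Isomorphisms correspond to changes of bases in $\br^n$ and $\br^m$. A \emph{Clifford pencil} is one with $J(z)^2=-|z|^2I$, that is, an orthogonal module over the Clifford algebra $\Cl_m$. If $n_m$ is the dimension of an irreducible module, then non-singular pencils exist exactly for $n=kn_m$, $k \ge 1$.

We write $J \sim J'$ if, after a change of basis in $\br^n$, the two pencils can be joined by a path of non-singular pencils. We call $J$ and $J'$ \emph{stably equivalent} if $J \oplus C \sim J' \oplus C$ for some Clifford pencil $C$. On the level of Lie algebras, $\oplus$ is the central product. For Lie algebras, both notions are understood up to an additional change of basis in $\br^m$.

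For a non-singular pencil the matrix $tI+J(z)$ is invertible unless $(t,z)=0$. It therefore defines an element of the stable homotopy group $\pi_m(\Or)$. If $m \equiv 3 \pmod 4$, this group is $\mathbb Z$, and we call the element the \emph{degree} $\deg J$. In this case $\Cl_m$ has two irreducible modules $S_\pm$, of degrees $\pm 1$. Hence a Clifford pencil with $n=kn_m$ satisfies $|\deg J| \le k$.

\begin{theorem*}
Let $J$ and $J'$ be non-singular pencils of type $(m,kn_m)$.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item \label{it:cliff} There are Clifford pencils $C$ and $C'$ such that $J \oplus C \sim C'$.

\item \label{it:stable} If $m \not\equiv 3 \pmod 4$, then $J$ and $J'$ are stably equivalent. If $m \equiv 3 \pmod 4$, they are stably equivalent if and only if $\deg J=\deg J'$.

\item \label{it:three} An integer $\delta$ is the degree of a non-singular pencil of type $(3,4k)$ if and only if
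\begin{equation*}
\delta \equiv k \pmod 2 \qquad \text{and} \qquad |\delta| \le 2k^2-3k+2.
\end{equation*}

\item \label{it:high} For each $m \equiv 3 \pmod 4$ there is $\gamma_m>0$ such that every $\delta \equiv k \pmod 2$ with $|\delta| \le \gamma_m k^{m-1}$ is the degree of a non-singular pencil of type $(m,kn_m)$.
\end{enumerate}
\end{theorem*}

A reflection of $\br^m$ changes the sign of the degree, so the invariant of the Lie algebra is $|\deg J|$. This gives a complete list in the first case where no classification was available.

\begin{corollary*}
The non-singular Lie algebras of dimension $4k+3$ with $3$-dimensional center form exactly $k^2+2-\lceil 3k/2 \rceil$ stable deformation classes. Exactly $\lfloor k/2 \rfloor+1$ of them contain an algebra of Clifford type of that dimension.
\end{corollary*}

Notice that the degree is constant under ordinary deformations. So by \eqref{it:three} and \eqref{it:high}, for every $m \equiv 3 \pmod 4$ there are algebras which cannot be deformed to ones of Clifford type, and the summand $C$ in \eqref{it:cliff} cannot be omitted. Notice also that the bound in \eqref{it:three} equals $g+1$, where $g$ is the genus of a smooth plane curve of degree $2k$. This is the number in Harnack's inequality, although the curve which is relevant here, the zero set of the Pfaffian of $J$, has no real points. We do not decide whether two pencils which are stably equivalent always satisfy $J \sim J'$.

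In Section~\ref{s:discuss} we relate the Theorem to geodesic orbit nilmanifolds and to sums of squares.

\section{Preliminaries}
\label{s:prel}

Let $\phi$ be a continuous map from $S^{j-1}$ to the invertible skew-symmetric $n \times n$ matrices. Denote by $[\phi] \in \pi_j(\Or)$ the class of the map
\begin{equation*}
S^j \to \GL(n,\br), \qquad (t,z) \mapsto tI+|z|\,\phi(z/|z|).
\end{equation*}
This class is additive under direct sums, does not depend on the basis of $\br^n$, and changes sign when $\phi$ is composed with a reflection. It vanishes if $\phi$ is null-homotopic. Polar decomposition retracts the invertible skew-symmetric matrices onto the orthogonal complex structures, so the theorems of Bott and of Atiyah, Bott and Shapiro take the following form.

\begin{theorema}[{\cite[\S 24]{Mi}, \cite[Theorem~11.5]{ABS}}] \label{tha:abs}
\hfill
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
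\item \label{it:bott} If $j \ge 2$, if $n$ is large compared to $j$, and if $[\phi]=0$, then $\phi$ is null-homotopic.
\item \label{it:abs} Let $\mathfrak M_j$ be the Grothendieck group of $\Cl_j$-modules. The map $C \mapsto [C]$ is a surjection $\mathfrak M_j \to \pi_j(\Or)$. Its kernel is the image of $\mathfrak M_{j+1}$ under restriction.
\end{enumerate}
\end{theorema}

For $m=3$ the degree is a Chern number. A non-singular pencil makes $S^2 \times \br^n$ a symplectic vector bundle, with the form $\langle J(z)\,\cdot\,,\cdot\,\rangle$ over $z$. Let $c_1(J)$ be its Chern number. For the left multiplication by imaginary quaternions on $\bh$, this bundle is the sum of the trivial bundle spanned by $1,z$ and of $TS^2$. Hence $c_1(S_+)=-c_1(S_-)=\pm 2$. By Theorem~\ref{tha:abs}\eqref{it:bott}, any $J$ becomes null-homotopic after adding a large Clifford pencil of degree $-\deg J$. Therefore
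\begin{equation}\label{eq:chern}
|c_1(J)|=2\,|\deg J|.
\end{equation}

\smallskip

A \emph{symbol} is a continuous odd map from $S^{m-1}$ to the invertible skew-symmetric matrices. Homotopies of symbols are taken through symbols. The next lemma is a homogeneous, skew-symmetric version of the linearization of clutching functions by Atiyah and Bott \cite{AB}. We write $u \wedge w=uw^t-wu^t$.

\begin{lemma}\label{l:lin}
Let $P=Q+\ell\ell'\psi \; u \wedge w$ be a symbol, where $\ell,\ell'$ are linear forms, $\psi$ is a continuous odd function and $u,w \in \br^n$. Let $C$ be a nonzero Clifford pencil on $\br^b$. There are $e,e' \in \br^b$, depending only on $C$ and $\ell'$, such that
\begin{equation*}
\hat P=(Q \oplus C)+\ell \; u \wedge e+\psi \; w \wedge e'
\end{equation*}
is a symbol homotopic to $P \oplus C$. If $\psi=0$ and $Q$ is linear, then $\hat P \sim P \oplus C$.
\end{lemma}

\begin{proof}
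Write $\ell'(z)=\langle y,z\rangle$. Choose a unit vector $e'$ and put $e=-C(y)e'$, so that $e^tC(z)e'=-\ell'(z)$. Let $Y=\ell\, ue^t+\psi\, we'^{\,t}$. As $C$ is skew-symmetric, $YCY^t=-\ell\ell'\psi\; u \wedge w$. The odd maps
\begin{equation*}
\begin{pmatrix} P+s^2\,YCY^t & sY \\ -sY^t & C \end{pmatrix}, \qquad 0 \le s \le 1,
\end{equation*}
join $P \oplus C$ to $\hat P$. Since $C^{-1}=-C$ on the unit sphere, the Schur complement of the block $C$ equals $P$ for every $s$. So all these matrices are invertible. If $\psi=0$, then $Y$ is linear and $YCY^t=0$, which gives the last claim.
\end{proof}

A \emph{term of order $r$} is an expression $\mu \; u \wedge w$, where $\mu$ is a product of $2r+1$ linear forms. Suppose a symbol is the sum of a pencil and finitely many terms. An application of Lemma~\ref{l:lin} lowers the sum of their orders by one, and when this sum is zero the symbol is a pencil.

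\smallskip

We now turn to $m=3$. Let $R=\br[z_1,z_2,z_3]$, let $R_j$ be the space of forms of degree $j$, and put
\begin{equation*}
d=2k, \qquad N=\dim R_{d-2}=k(2k-1).
\end{equation*}
A linear functional $F$ on $R_{2d-4}$ defines a symmetric bilinear form $B_F(s,t)=F(st)$ on $R_{d-2}$. We call $F$ \emph{nondegenerate} if $B_F$ is, and we denote by $\sign B_F$ the difference of its positive and negative indices. Let $I(F)$ be the homogeneous ideal with $I(F)_j=\{q \in R_j \mid F(qR_{2d-4-j})=0\}$. We say that $F$ is \emph{apolar} to $f \in R_d$ if $f \in I(F)$.

The following is the case of linear resolutions of the Buchsbaum--Eisenbud structure theorem.

\begin{theorema}[{\cite[Theorem~2.1]{BE}, \cite{EK}}] \label{tha:be}
Let $A$ be a skew-symmetric matrix of size $2d-1$ with entries in $R_1$, and let $p$ be the column of its signed Pfaffians of size $2d-2$. Suppose that $p$ has no zeros in $\bc^3 \setminus 0$. Then the sequence
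\begin{equation}\label{eq:be}
0 \to R(1-2d) \xrightarrow{\ p\ } R(-d)^{2d-1} \xrightarrow{\ A\ } R(1-d)^{2d-1} \xrightarrow{\ p^t\ } R
\end{equation}
is exact, and the entries of $p$ generate $I(F)$ for a nondegenerate functional $F$ on $R_{2d-4}$. Conversely, every nondegenerate $F$ arises in this way.
\end{theorema}

The key fact is a formula for the degree as a signature, in the spirit of the one for polynomial maps in \cite{EL}.

\begin{lemma}\label{l:sign}
Let $A$, $p$ and $F$ be as in Theorem~\ref{tha:be}. Let $v$ be a column of linear forms such that $f=p^tv$ has no zeros in $\br^3 \setminus 0$. Then
\begin{equation}\label{eq:border}
J=\begin{pmatrix} A & v \\ -v^t & 0 \end{pmatrix}
\end{equation}
is a non-singular pencil of type $(3,4k)$ with Pfaffian $\pm f$, and $|\deg J|=|\sign B_F|$.
\end{lemma}

\begin{proof}
Expansion along the last column gives the Pfaffian. For $z \ne 0$ the matrix $A(z)$ has rank $2d-2$ and its kernel is spanned by $p(z)$. The vectors $(p(z),0)$ and $(0,1)$ span a trivial symplectic subbundle for $J$. Its symplectic complement is isomorphic to $\br^{2d-1}/\br\, p(z)$ with the form $A(z)$, and so $c_1(J)$ is the Chern number of the latter bundle.

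The entries of $p$ are a basis of $I(F)_{d-1}$. Identify a vector $x$ with the form $x^tp$. Then the image of $A(z)$ becomes
\begin{equation*}
W_z=\{q \in I(F)_{d-1} \mid q(z)=0\}.
\end{equation*}
We obtain $W_z$ as a symplectic reduction. Let $z^\perp \subset R_1$ be the plane of linear forms vanishing at $z$, and choose a basis $\ell_1,\ell_2$ of it with $\ell_1 \times \ell_2=z$. On $U_z=R_{d-2} \otimes z^\perp$ define a symplectic form by
\begin{equation*}
\Omega(a_1 \otimes \ell_1+a_2 \otimes \ell_2,\ b_1 \otimes \ell_1+b_2 \otimes \ell_2)=F(a_1b_2-a_2b_1).
\end{equation*}
It does not depend on the choice of such a basis. The multiplication map $\pi\colon U_z \to R_{d-1}$ is onto the forms vanishing at $z$. Its kernel $Z_z$ consists of the elements $\kappa_q=\ell_2q \otimes \ell_1-\ell_1q \otimes \ell_2$ with $q \in R_{d-3}$. For $u \in U_z$ we have $\Omega(u,\kappa_q)=-F(q\,\pi(u))$. Hence $Z_z$ is isotropic and $Z_z^\perp/Z_z=W_z$. Let $\omega_z$ be the induced symplectic form on $W_z$.

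Over $S^2$, the bundle $U$ is the tensor product of $(R_{d-2},B_F)$ and $TS^2$, so its Chern number is $\pm 2\sign B_F$. Moreover $U \cong W \oplus (Z \otimes \bc)$, and the complexification of a real bundle over $S^2$ has Chern number zero. Thus $c_1(W,\omega)=\pm 2 \sign B_F$.

It remains to compare the two symplectic forms. The construction of $\omega_z$ extends holomorphically to $z \in \bc^3 \setminus 0$, and $\omega_z$ is homogeneous of degree $-1$ in $z$. Define a skew-symmetric matrix $A'(z)$ by
\begin{equation*}
\xi^tA'(z)\eta=\omega_z(A(z)\xi,A(z)\eta).
\end{equation*}
It is holomorphic on $\bc^3 \setminus 0$ and homogeneous of degree $1$, hence linear. It is also real and nonzero, and $A'p=0$. Then $p^tA'=0$, so by \eqref{eq:be} we have $A'=AG$ for a constant matrix $G$. Now $AGp=0$, and \eqref{eq:be} gives $Gp=\lambda p$ for a constant $\lambda$. Since the entries of $p$ are linearly independent, $G=\lambda I$. So $A'=\lambda A$ with $\lambda \in \br \setminus 0$, and the lemma follows from \eqref{eq:chern}.
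\end{proof}

In particular, let $F$ be nondegenerate and apolar to a positive form $f \in R_d$. Then $f=p^tv$ for some $v$, and the pencils $\pm J$ of \eqref{eq:border} have degrees $\pm \sign B_F$, in some order.

\section{Algebras of large degree}
\label{s:exist}

We first construct the pencils whose existence is asserted in parts \eqref{it:three} and \eqref{it:high} of the Theorem.

\medskip

Let $J$ be the irreducible representation of $\su(2)=\operatorname{Im}\bh$ on $\bc^{2k}=\br^{4k}$. For a unit $z$, the space $\br^{4k}$ splits into $2k$ planes. On each of them $J(z)$ is $j$ times a complex structure, where each of $j=1,3,\dots,2k-1$ occurs twice. These planes form homogeneous line bundles over $S^2$ of weight $j$, whose Chern numbers have absolute value $j$ and a common sign. By \eqref{eq:chern},
\begin{equation}\label{eq:spin}
|\deg J|=1+3+\dots+(2k-1)=k^2.
\end{equation}
For $k \le 2$ we have $k^2=2k^2-3k+2$, so $\pm J$ and the Clifford pencils give all the degrees in part \eqref{it:three}.

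\medskip

Suppose now $m=3$ and $k \ge 3$. We look for a positive form $f$ and an apolar functional $F$ such that $B_F$ is positive definite on a subspace of codimension $k-1$. The form will be a perturbation of the square of a rational Harnack curve. We take the idea of using the isolated real points of such a curve to rule out identities between sums of squares from Blekherman, Smith and Velasco \cite{BSV}. Put $r=\binom{k-1}{2}$.

\begin{lemma}\label{l:harnack}
There are a form $h \in R_k$, irreducible over $\bc$, and distinct singular points $x_1,\dots,x_r \in \br P^2$ of the curve $h=0$ with the following properties.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item The real locus of the curve is the disjoint union of $\{x_1,\dots,x_r\}$ and an infinite compact set $K$.
\item Evaluation at $x_1,\dots,x_r$ is an isomorphism $R_{k-3} \to \br^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
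Let $L \subset \bc P^2$ be the line $u+v+w=0$, and define $\nu\colon L \to \bc P^2$ by $\nu(u:v:w)=(u^k:v^k:w^k)$. A point of $L$ which shares its image with another one lies on a line $\zeta_1u+\zeta_2v+\zeta_3w=0$, where the $\zeta_i$ are $k$-th roots of unity, not all equal. There are finitely many such points. So $\nu$ is the normalization of a rational curve of degree $k$, with a real equation $h$.

At a non-real point of $L$, the numbers $u,v,w$ are the sides of a triangle in $\bc$. The image of the point is real exactly when all angles of the triangle are multiples of $\pi/k$. This gives $r$ pairs of conjugate points of $L$, each pair having a single image.

By the genus formula, the delta invariants of the curve add up to $r$, and a point with $b$ preimages contributes at least $\binom b2$. If $s \ge 1$ of our pairs lie over this point, then $\binom b2>s$ unless $b=2$. Hence the pairs have distinct images $x_1,\dots,x_r$, and these have no further preimages. This proves (a), with $K$ the image of the real points of $L$.

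A form of degree $k-3$ which vanishes at all $x_j$ pulls back to a binary form of degree $k(k-3)$ with $2r=k(k-3)+2$ zeros. So it vanishes on the curve, and is therefore zero. Since $\dim R_{k-3}=r$, we obtain (b).
\end{proof}

Represent the $x_j$ by unit vectors. Let $e_1,\dots,e_r \in R_{k-3}$ be the basis with $e_i(x_j)=\delta_{ij}$. Choose nonzero linear forms $\ell_j$ vanishing at $x_j$, and a linear form $\ell$ vanishing at none of these points. Put
\begin{equation*}
f_1=|z|^4 \sum\nolimits_{j} e_j^2 \,\big(\ell\ell_j+\Lambda\,|z \times x_j|^2\big) \in R_{2k}.
\end{equation*}
Then $f_1(x_j)=0$ and $df_1(x_j) \ne 0$ for all $j$. We fix $\Lambda$ so large that $f_1>0$ on $K$.

Let $T_1$ be a complement to $hR_{k-2}$ in $R_{d-2}$, let $T_2=\ell R_{k-3}$, and put $T=T_1 \oplus hT_2$. Then
\begin{equation*}
\dim T=N-\tbinom k2+\tbinom{k-1}{2}=N-(k-1).
\end{equation*}

\begin{lemma}\label{l:nosos}
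There is a positive form $f \in R_d$, defining a smooth complex curve, which divides no nonzero sum of squares of elements of $T$.
\end{lemma}

\begin{proof}
Any such sum can be written with $\dim T$ squares, so below the index $i$ runs over a fixed finite set. We claim that
\begin{equation}\label{eq:rel}
\sum a_i^2 \equiv f_1 \sum b_i^2 \pmod h, \qquad a_i \in T_1,\ b_i \in T_2,
\end{equation}
has only the zero solution. Evaluating at $x_j$ gives $a_i(x_j)=0$ for all $i$. Since $h$ and $dh$ vanish at $x_j$, differentiating gives $df_1(x_j) \sum b_i(x_j)^2=0$. So all $b_i$ vanish at all $x_j$, and hence $b_i=0$ by Lemma~\ref{l:harnack}(b). Then the $a_i$ vanish on $K$. They are thus divisible by $h$, and so are zero.

By compactness, the claim remains true with $f_1$ replaced by $f_2=f_1+\eta|z|^{2k}$, for a small $\eta>0$ which we fix. The form $f_2$ is positive on the whole real locus of $h$. Therefore
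\begin{equation*}
f=h^2+\ve f_2
\end{equation*}
is positive for all small $\ve>0$.

Suppose that, for a sequence $\ve \to 0$, the form $f$ divides a nonzero sum $\sum (a_i+\ve^{-1/2}hb_i)^2$ with $a_i \in T_1$ and $b_i \in T_2$. Normalize by $\sum (\|a_i\|^2+\|b_i\|^2)=1$. Substituting $h^2=f-\ve f_2$, we get
\begin{equation*}
\sum a_i^2-f_2 \sum b_i^2+2\ve^{-1/2}h \sum a_ib_i=fq
\end{equation*}
for some $q \in R_{d-4}$. The left-hand side is $O(\ve^{-1/2})$ and $f \to h^2 \ne 0$, so $q=O(\ve^{-1/2})$. Modulo $h$, the equation reads
\begin{equation*}
\sum a_i^2-f_2 \sum b_i^2 \equiv \ve f_2q,
\end{equation*}
and the right-hand side tends to zero. A convergent subsequence gives a nonzero solution of \eqref{eq:rel} for $f_2$, a contradiction.

Hence, for small $\ve$, the subspace $fR_{d-4}$ does not meet the compact convex set
\begin{equation*}
\Sigma=\Big\{\sum t_i^2 \;\Big|\; t_i \in T,\ \sum \|t_i\|^2=1\Big\},
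\end{equation*}
where $\|\cdot\|$ is a Euclidean norm on $T$. This condition and positivity are open in $f$. So a further small perturbation makes the curve $f=0$ smooth.
\end{proof}

Fix such an $f$, and let $f^\perp$ be the space of functionals apolar to it. For $x \in \bc^3$ with $f(x)=0$ and $\lambda \in \bc$, the functional
\begin{equation*}
G_{\lambda,x}(q)=\operatorname{Re}(\lambda\, q(x))
\end{equation*}
belongs to $f^\perp$. These functionals span $f^\perp$, because a form vanishing on the curve is divisible by $f$.

Separating $\Sigma$ from $fR_{d-4}$, we find $F \in f^\perp$ such that $B_F$ is positive definite on $T$. Among all such $F$, choose one for which $B_F$ has maximal rank. Suppose $t \ne 0$ lies in the kernel of $B_F$. As $\deg t<d$, we can choose $x$ and $\lambda$ with $G_{\lambda,x}(t^2) \ne 0$. Adding a small multiple of $G_{\lambda,x}$ to $F$ then increases the rank and preserves the positivity on $T$. So $F$ is nondegenerate, and
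\begin{equation*}
\sign B_F \ge N-2(k-1)=2k^2-3k+2.
\end{equation*}

To obtain the intermediate values, choose $F=F_0,F_1,\dots,F_s=-F$ in $f^\perp$ such that each difference $F_{i+1}-F_i$ is one of the $G_{\lambda,x}$. For small $\ve>0$ all the $F_i+\ve F$ are nondegenerate, since the determinant of each is a nonzero polynomial in $\ve$. The quadratic form $t \mapsto G_{\lambda,x}(t^2)$ is a difference of two squares. So the positive index changes by at most one at each step. Thus every integer of the parity of $N$ between $\sign B_F$ and $-\sign B_F$ occurs as a signature. Since $N \equiv k \pmod 2$, Lemma~\ref{l:sign} gives all the degrees in part \eqref{it:three}.

\medskip

Finally, suppose $m \equiv 3 \pmod 4$ is arbitrary. For positive odd integers $d_1,\dots,d_{m-1}$, let $q_i(x,y)=\prod_{j=1}^{d_i}(x-jy)$. Define an odd map $\phi\colon \br^m \to \br^m$ by
\begin{equation*}
\phi_i=q_i(z_i,z_m) \quad (i<m), \qquad \phi_m=z_m \prod_{i<m} \partial_xq_i(z_i,z_m).
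\end{equation*}
By Rolle's theorem, each component is a product of real linear forms. The common zeros of $\phi_1,\dots,\phi_{m-1}$ on $S^{m-1}$ form $\prod d_i$ antipodal pairs, and $\phi_m$ vanishes at none of them.

At such a zero with $z_m>0$, the Jacobian of $(\phi_1,\dots,\phi_{m-1})$ in the chart $z_m=1$ has the sign of $\phi_m$. So the map $\phi/|\phi|$ has local degree $+1$ there and, being odd, also at the antipodal point. Exactly one point of each pair is mapped to the north pole. Hence $\phi/|\phi|$ has degree $\prod d_i$, and so does the symbol $S_+ \circ \phi$.

This symbol is a sum of at most $mn_m$ terms, each of order at most $\sum d_i$. Applying Lemma~\ref{l:lin} repeatedly with $C=S_+ \oplus S_-$, we obtain a non-singular pencil of degree $\prod d_i$ and of type $(m,k'n_m)$, where $k'$ is odd and $k' \le 1+2mn_m\sum d_i$. Its negative has the opposite degree.

Now let $b$ be a positive odd integer and let $|\delta|<b^{m-1}$. Expanding $|\delta|$ in base $b$, we can write $\delta$ as a sum of at most $2(m-1)$ numbers $\pm ab^j$, with $a \le b$ odd and $j \le m-2$. The direct sum of the corresponding pencils has degree $\delta$ and type $(m,k'n_m)$, where $k' \equiv \delta \pmod 2$ and $k' \le \beta_mb$ for a constant $\beta_m$. Adding copies of $S_+ \oplus S_-$, we can replace $k'$ by any larger integer of the same parity.

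If $k \ge \beta_m$, take for $b$ the largest odd integer not exceeding $k/\beta_m$, so that $b \ge k/(3\beta_m)$. This proves part \eqref{it:high} for any $\gamma_m<(3\beta_m)^{1-m}$. If $k<\beta_m$, the statement concerns only $\delta=0$, which is realized by a Clifford pencil.

\section{Proof of the Theorem}
\label{s:proof}

It remains to prove parts \eqref{it:cliff} and \eqref{it:stable}, and the restrictions on the degree in part \eqref{it:three}.

\smallskip

We begin with the topological counterpart of \eqref{it:cliff}, which is a standard kind of consequence of Theorem~\ref{tha:abs}.

\begin{lemma}\label{l:top}
For every symbol $P$ on $S^{m-1}$ there are Clifford pencils $C$ and $C'$ such that $P \oplus C$ is homotopic to $C'$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ this is polar decomposition. Let $P$ be a symbol on $S^m$, and apply the induction hypothesis to its restriction to the equator $S^{m-1}$. Every $\Cl_m$-module is a direct summand in the restriction of a $\Cl_{m+1}$-module. Also, a homotopy of symbols on the equator extends to the upper hemisphere, and then to $S^m$ by oddness. So after adding a Clifford pencil to $P$ and applying a homotopy, we can assume that $P$ restricts to a Clifford pencil $C_0$ on the equator.

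Since $C_0$ extends over a hemisphere, $[C_0]=0$. By Theorem~\ref{tha:abs}\eqref{it:abs}, there are $\Cl_{m+1}$-modules $C_1$ and $C_2$ such that $C_0 \oplus C_1 \cong C_2$ as $\Cl_m$-modules. Replacing $P$ by $P \oplus C_1$, we can assume that $P$ agrees on the equator with a Clifford pencil $C_2$ defined on $\br^{m+1}$.

Let $\rho$ be the reflection in the equator. Let $\phi$ be the map on $S^m$ which equals $P$ on the upper hemisphere and $C_2 \circ \rho$ on the lower one. We have $[D \circ \rho]=-[D]$ for every $\Cl_{m+1}$-module $D$. So by Theorem~\ref{tha:abs}\eqref{it:abs} there is such a module with $[D]=-[\phi]$, and its dimension can be taken arbitrarily large. Then $\phi \oplus D$ is null-homotopic by Theorem~\ref{tha:abs}\eqref{it:bott}.

This means that the restrictions of $P \oplus D$ and $C_2 \oplus (D \circ \rho)$ to the upper hemisphere are homotopic relative to the equator. We extend the homotopy to $S^m$ by oddness.
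\end{proof}

Next we show that a homotopy of symbols can be made linear.

\begin{lemma}\label{l:path}
If two non-singular pencils $J_0$ and $J_1$ are homotopic as symbols, then they are stably equivalent.
\end{lemma}

\begin{proof}
Let $P_t$ be the homotopy and put $Q_t=(1-t)J_0+tJ_1$. The difference $P_t-Q_t$ is odd in $z$ and vanishes for $t=0,1$. By the Weierstrass theorem, it can be uniformly approximated by a skew-symmetric polynomial matrix in $(t,z)$ with the same two properties. As invertibility is an open condition, we can assume that
\begin{equation}\label{eq:shape}
P_t=Q_t+\sum\nolimits_j \tau_j(t)\,\mu_j \; u_j \wedge w_j .
\end{equation}
Here $Q_t$ is a continuous family of pencils, each $\mu_j\; u_j \wedge w_j$ is a term of positive order, and the $\tau_j$ are continuous functions with $\tau_j(0)=\tau_j(1)=0$.

We prove the lemma for all families of symbols of the form \eqref{eq:shape}, by induction on the sum of the orders. If there are no terms, there is nothing to prove. Otherwise write $\mu_1=\ell\ell'\mu'$. Apply Lemma~\ref{l:lin} for every $t$, with $\psi=\tau_1(t)\mu'$ and a fixed Clifford pencil $C$. The resulting family $\hat P_t$ is again of the form \eqref{eq:shape}, with a smaller sum of orders. By the last assertion of Lemma~\ref{l:lin}, $\hat P_0 \sim J_0 \oplus C$ and $\hat P_1 \sim J_1 \oplus C$. This completes the induction.
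\end{proof}

Part \eqref{it:cliff} follows from Lemmas~\ref{l:top} and~\ref{l:path}.

For part \eqref{it:stable}, note that the degree is additive and constant along paths, and so is an invariant of stable equivalence. Conversely, by \eqref{it:cliff} we have $J \oplus C_1 \sim C_1'$ and $J' \oplus C_2 \sim C_2'$ for suitable Clifford pencils. With $C=C_1 \oplus C_2$ we get
\begin{equation*}
J \oplus C \sim C_1' \oplus C_2, \qquad J' \oplus C \sim C_2' \oplus C_1.
\end{equation*}
A $\Cl_m$-module is determined by its dimension if $m \not\equiv 3 \pmod 4$, and by its dimension and degree otherwise. So under the assumptions of \eqref{it:stable}, the two right-hand sides are isomorphic.

\bigskip

Finally, let $J$ be a non-singular pencil of type $(3,4k)$, written in the form \eqref{eq:border}. Skew-symmetric matrices of odd size have corank at least $3$ in codimension $3$, and the Pfaffian hypersurface is singular in codimension $6$. After a small perturbation, which does not change the degree, we can therefore assume that Theorem~\ref{tha:be} applies to $A$ and that $f=p^tv$ defines a smooth curve $\Gamma \subset \bc P^2$. This curve has genus $g=\binom{d-1}{2}$ and no real points.

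Let $F$ be the functional given by Theorem~\ref{tha:be}. It is apolar to $f$. By Lemma~\ref{l:sign}, $\deg J \equiv N \equiv k \pmod 2$, and the bound in \eqref{it:three} follows from the next lemma.

\begin{lemma}\label{l:index}
Both the positive and the negative index of $B_F$ are at least $k-1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the complex conjugation on $\Gamma$. For a meromorphic function $u$, put $u^\sigma(x)=\overline{u(\sigma x)}$. We use the same notation for sections of $\mathcal O(j)$; on forms, it means conjugating the coefficients.

By a theorem of Witt \cite{Wi}, $-1$ is a sum of two squares in the function field of a real curve without real points. So there is a meromorphic function $\varphi$ on $\Gamma$ with $\varphi\varphi^\sigma=-1$. If $D_0$ is its divisor of poles, then $\dv \varphi=\sigma D_0-D_0$.

Fix $x \in \Gamma$, and consider the divisors $D=D_0+j(x+\sigma x)$, $j \in \mathbb Z$. The antilinear map $\tau u=\varphi u^\sigma$ preserves the space $L(D)$ of functions with $\dv u \ge -D$, and $\tau^2=-1$. Hence $\dim_\bc L(D)$ is even. The Riemann--Roch theorem for large $j$ now shows that $\deg D_0 \equiv g+1 \pmod 2$.

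We can thus choose $j$ so that $\deg D=g+1$, and then $L(D) \ne 0$. Take a nonzero $u_1 \in L(D)$ and put $u_2=\tau u_1$. We have
\begin{equation}\label{eq:conic}
u_1u_1^\sigma+u_2u_2^\sigma=(1+\varphi\varphi^\sigma)\,u_1u_1^\sigma=0.
\end{equation}
Let $E=H^0(\Gamma,\mathcal O(d-2)(-D))$. Again by Riemann--Roch,
\begin{equation*}
\dim_\bc E \ge d(d-2)-(g+1)+1-g=d-2.
\end{equation*}
For $t \in E$, the products $u_1t$ and $u_2t$ belong to $H^0(\Gamma,\mathcal O(d-2))=R_{d-2} \otimes \bc$. For $t,t' \in E$, the form $\sum_i (u_it)(u_it')^\sigma$ vanishes on $\Gamma$ by \eqref{eq:conic}. So it is divisible by $f$, and is annihilated by $F$.

Let $H(a,b)=F(ab^\sigma)$ be the Hermitian extension of $B_F$. We have shown that the pairs $(u_1t,u_2t)$ form an isotropic subspace for $H \oplus H$, of complex dimension at least $2k-2$. Both indices of $H \oplus H$ are therefore at least $2k-2$, and they are twice those of $B_F$.
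\end{proof}

Thus $|\deg J| \le N-2(k-1)=2k^2-3k+2$. Together with Section~\ref{s:exist}, this proves the Theorem.

\section{Appendix}
\label{s:discuss}

We indicate where some known families of non-singular algebras with $3$-dimensional center lie in the classification.

\begin{itemize}
\item The weakly symmetric algebras of \cite{NZ} are given by direct sums of pencils of size $4$. Each summand has degree $\pm 1$, so $|\deg J| \le k$. This agrees with the observation in \cite{NZ} that they are deformations of algebras of Clifford type.

\item That observation does not extend to geodesic orbit nilmanifolds. The irreducible representation of $\su(2)$ on $\br^{4k}$, $k \ge 2$, defines a non-singular geodesic orbit nilmanifold, see \cite[Theorem~A]{NZ} and also \cite{LO}. By \eqref{eq:spin}, its degree is $\pm k^2$. Hence its Lie algebra cannot be deformed through non-singular algebras to one of Clifford type, nor to one which carries a weakly symmetric metric.

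\item Suppose that the Pfaffian of $J$ lies, up to sign, in the interior of the cone of sums of squares. This holds for instance if it is a power of a positive quadratic form, as for the algebras of $\tilde H$-type of \cite{LT}. Then $|\deg J| \le k^2$, which is sharp by \eqref{eq:spin}. Indeed, perturb $J$ as in Section~\ref{s:proof} and write $\pm f=h_1^2+\dots+h_s^2$. Let $C$ be a Clifford pencil of type $(s,b)$. Then $C(h_1,\dots,h_s)$ maps $(R_{k-2})^b$ injectively onto an isotropic subspace for the sum of $b$ copies of $B_F$. So both indices of $B_F$ are at least $\binom k2$, and $|\deg J| \le N-k(k-1)=k^2$.

\item For $k \ge 3$ we have $2k^2-3k+2>k^2$. The algebras of largest degree therefore cannot be deformed to any of those above. They first appear in dimension $15$, with degree $\pm 11$.
\end{itemize}

Non-singular pencils form an open set, so every deformation class contains pencils with rational coefficients. By Mal'cev's criterion, the corresponding groups have lattices. Thus every class in the Theorem is realized by a fat distribution on a compact nilmanifold.

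\begin{thebibliography}{ABS}

\bibitem[ALP]{ALP}
J.~F.~Adams, P.~D.~Lax, R.~S.~Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. \textbf{16} (1965), 318--322.

\bibitem[AB]{AB}
M.~F.~Atiyah, R.~Bott, \emph{On the periodicity theorem for complex vector bundles}, Acta Math. \textbf{112} (1964), 229--247.

\bibitem[ABS]{ABS}
M.~F.~Atiyah, R.~Bott, A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[BSV]{BSV}
G.~Blekherman, G.~G.~Smith, M.~Velasco, \emph{Sharp degree bounds for sum-of-squares certificates on projective curves}, J. Math. Pures Appl. \textbf{129} (2019), 61--86.

\bibitem[BE]{BE}
D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[EL]{EL}
D.~Eisenbud, H.~Levine, \emph{An algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of Math. \textbf{106} (1977), 19--44.

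\bibitem[EK]{EK}
S.~El Khoury, A.~Kustin, \emph{Artinian Gorenstein algebras with linear resolutions}, J. Algebra \textbf{420} (2014), 402--474.

\bibitem[Ka]{Ka}
A.~Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. \textbf{258} (1980), 147--153.

\bibitem[LO]{LO}
J.~Lauret, D.~Oscari, \emph{On non-singular 2-step nilpotent Lie algebras}, Math. Res. Lett. \textbf{21} (2014), 553--583.

\bibitem[LT]{LT}
F.~Levstein, A.~Tiraboschi, \emph{Classes of 2-step nilpotent Lie algebras}, Comm. Algebra \textbf{27} (1999), 2425--2440.

\bibitem[Mi]{Mi}
J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[NZ]{NZ}
Y.~Nikolayevsky, W.~Ziller, \emph{Non-singular weakly symmetric nilmanifolds}, arXiv preprint, 2025.

\bibitem[Wi]{Wi}
E.~Witt, \emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 4--11.

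\end{thebibliography}
\end{document}
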